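\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\cl}[1]{\mathcal{C}_{#1}}
\newcommand{\op}{\mathcal{A}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Dimension-free Fisher information bounds\\ in the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that the Johnson--Barron $O(1/n)$ bounds on Fisher information and
relative entropy hold in every dimension, with the one-dimensional constants,
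under a Poincar\'e inequality alone. For symmetric laws, and on the line, we
find the optimal constant up to a bounded additive term. We also show that
the dependence on the initial information decays exponentially in $n$, at a
sharp rate, whenever there is a square-integrable Stein kernel. This
determines, up to absolute factors, how many summands are needed to reach a
given accuracy in Fisher information.
\end{abstract}

\section{Introduction}\label{sec:intro}

Standardized sums of IID random variables converge to the normal law in
relative entropy (Barron (1986)) and in Fisher information (Johnson and Barron
(2004)), provided that these distances become finite. On the real line,
Johnson and Barron (2004) and Artstein, Ball, Barthe and Naor (2004) showed
that a Poincar\'e inequality makes the distance shrink by an explicit factor
of order $1/n$. Both distances add over independent coordinates, while the
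Poincar\'e constant of a product is that of its worst factor. One therefore
expects the same result for random vectors, whatever the dimension. The known
extensions, however, assume log-concavity or lose a factor which grows with
the dimension or with $n$.

Our aim is to remove these losses and then to find the true size of the bound.
Let $X$ be an isotropic random vector in $\re^d$, so that $\ep X=0$ and
$\ep XX^T=\Id$. Write $p$ for its density and $\phi$ for the density of a
standard normal vector $Z$. The two distances are
\[
D(X)=\int p\log\frac{p}{\phi},\qquad
J(X)=\int p\,\Big|\nabla\log\frac{p}{\phi}\Big|^2,
\]
and either may be infinite. Let $U_n=(X_1+\ldots+X_n)/\sqrt n$, where the
$X_i$ are independent copies of $X$. We show that if $X$ has Poincar\'e
constant $R$, then both $D(U_n)/D(X)$ and $J(U_n)/J(X)$ are at most
$2R/(2R+n-1)$. We also show that $D(U_n)$ is at most $2(R-1)d/(n-1)$ plus an
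exponentially small multiple of $D(X)$, and similarly for $J$.

We first recall the one-dimensional argument. The score $\rho=p'/p$ of a sum
is a projection of the sum of the scores, and the drop in Fisher information
is governed by how far a function of $X_1+X_2$ must be from an additive
function. Johnson and Barron measure this by pairing with $\rho(X_2)$. This
costs a factor equal to the Fisher information, which is recovered when the
Poincar\'e inequality is applied. In $\re^d$ the Fisher information is a
matrix $\FI$, and the two factors no longer cancel if one works a coordinate
at a time.

We use a dual form of this argument, based on a Stein kernel $\Id+w$. The
direct calculation leads to $\tr(\ep[w^Tw]\,\FI)$, whereas the Poincar\'e
inequality controls $\ep[ww^T]$. The key point is that a score is a gradient.
It is therefore enough to test against gradient fields, whose Jacobians are
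symmetric and cannot distinguish $w$ from $w^T$. After transposing, the
cancellation takes place as it does on the line.

To be precise, let $\cl{k}$ be the class of smooth functions on $\re^d$ whose
derivatives of all orders $\ge k$ are bounded, and write $A\preceq B$ if $B-A$
is positive semidefinite.

\begin{definition}\label{def:score}
A square-integrable random vector $X$ has score $\rho$ if
$\ep|\rho(X)|^2<\infty$ and
\[
\ep[\rho(X)g(X)]=-\ep\nabla g(X)\quad\mbox{for all }g\in\cl1.
\]
We put $\FI(X)=\ep\rho\rho^T$ and $I(X)=\tr\FI(X)$, with $I(X)=\infty$ if there
is no score. An isotropic $X$ has Stein kernel $\Id+w$ if $w$ is a matrix-valued
function, the entries of $w(X)$ are square-integrable, and
\[
\ep[Xg(X)]=\ep[(\Id+w(X))\nabla g(X)]\quad\mbox{for all }g\in\cl1.
\]
We then put $K=\ep\,w(X)w(X)^T$.
\end{definition}

A score exists exactly when $\sqrt p$ lies in the Sobolev space $H^1$, and then
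$\rho=\nabla p/p$. For isotropic $X$ write $\xi=\rho(X)+X$. Affine test
functions give
\begin{equation}\label{eq:moments}
\ep\rho=0,\quad \ep w=0,\quad \ep X\rho^T=-\Id,\quad \ep X\xi^T=0,\quad
\ep\xi\xi^T=\FI(X)-\Id,
\end{equation}
so that $J(X)=\ep|\xi|^2=I(X)-d$. Recall that $I$ is convex in the law and is
not increased by adding an independent vector, and that
$\sup p\le\int|p'|\le\sqrt{I(X)}$ when $d=1$.

\begin{definition}\label{def:poinc}
The Poincar\'e constant $R_X$ is the least $R$ such that
$\var g(X)\le R\,\ep|\nabla g(X)|^2$ for all $g\in\cl1$. The restricted
constant $R^*_X$ is defined in the same way, using only those $g$ with
$\ep\nabla g(X)=0$.
\end{definition}

We have $R_X^*\le R_X$ and $R_Z=1$, and $R_X\ge1$ for isotropic $X$. For
independent $X$ and $Y$, conditioning gives
$R_{aX+bY}\le a^2R_X+b^2R_Y$ and $R_{(X,Y)}=\max(R_X,R_Y)$. We call $X$
symmetric if $-X$ has the same law as $X$. Throughout, $R$ and $R^*$ are
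finite positive numbers.

\begin{theorem}\label{thm:main}
Let $X$ be isotropic in $\re^d$. If $R_X^*\le R^*$, then
\[
J(U_n)\le\frac{2R^*}{2R^*+n-1}\,J(X)\quad\mbox{for all }n.
\]
If $R_X\le R$, then
\[
D(U_n)\le\frac{2R}{2R+n-1}\,D(X)\quad\mbox{for all }n.
\]
If $X$ is symmetric, $2R^*$ and $2R$ may be replaced throughout by $R^*$ and
$R$. If $d=1$, they may be replaced by $R^*+100$ and $R+100$.
\end{theorem}

\begin{proof}
The bounds on $J$ are proved in Sections \ref{sec:proj} and \ref{sec:rate}.
For $D$, put $X^{(t)}=e^{-t}X+\sqrt{1-e^{-2t}}\,Z$, with $Z$ independent of
$X$. The de Bruijn identity (Barron (1986), Carlen and Soffer (1991)) states
that for isotropic $X$
\begin{equation}\label{eq:debruijn}
D(X)=\int_0^\infty J(X^{(t)})\,dt.
\end{equation}
The vector $X^{(t)}$ has Poincar\'e constant at most $e^{-2t}R+1-e^{-2t}\le R$,
and it is symmetric if $X$ is. The standardized sum of $n$ copies of it has the
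law of $U_n^{(t)}$. Apply the bound on $J$ with $R^*=R$ and integrate over $t$.
\end{proof}

Proposition \ref{prop:weights} extends the theorem to weighted sums of vectors
with different laws. The next lemma shows how little room there is for
improvement.

\begin{lemma}\label{lem:lower}
Fix $d\ge1$ and $R>1$, and put $q=1-1/R$.

(i) For $0<\epsilon<1$ there is a symmetric isotropic $X$ with $R_X\le R$,
$J(X)\le d/\epsilon$ and $J(U_n)\ge d\,(q^{2n}/(2\pi\epsilon)-1)$ for all $n$.
As $\epsilon\to0$ with $n$ fixed, $J(X)$ and $D(X)$ tend to infinity, and
\[
J(U_n)/J(X)\to q^{n-1},\qquad D(U_n)/D(X)\to q^{n-1}.
\]
(ii) If $R\ge5/2$, there is an isotropic $X$ with $R_X\le R$, $J(X)\le d$ and
\[
J(U_n)\ge\frac{Rd}{192(R+n)}\quad\mbox{for all }n.
\]
\end{lemma}

\begin{proof}
By taking independent coordinates we may assume $d=1$.

(i) Let $Y=\sqrt R\,\beta G$, where $G$ is standard normal and $\beta$ is an
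independent Bernoulli$(1/R)$ variable. Apply the normal Poincar\'e inequality
to the odd extensions of $g-g(0)$ from the two half-lines. This gives the
second step in
\[
\var g(Y)\le \frac1R\,\ep\big(g(\sqrt RG)-g(0)\big)^2\le\ep g'(\sqrt RG)^2
\le R\,\ep g'(Y)^2 .
\]
Hence $X=\sqrt{1-\epsilon}\,Y+\sqrt\epsilon\,Z$ has $R_X\le R$ and
$I(X)\le1/\epsilon$. The law of $U_n$ is a mixture of centred normals. One has
weight $q^n$ and variance $\epsilon$, and the others have variance at least
$(1-\epsilon)R/n$. The density at $0$ is thus at least
$q^n/\sqrt{2\pi\epsilon}$, which gives the lower bound on $J(U_n)$.

By convexity, $\limsup_{\epsilon\to0}\epsilon I(U_n)\le q^n$. Conversely, for
smooth $v$ of compact support,
\[
\epsilon I(U_n)\ge\ep\,(-2v'-v^2)(U_n/\sqrt\epsilon)\longrightarrow
q^n\,\ep\,(-2v'-v^2)(Z),
\]
and the supremum of the limit over $v$ is $q^n$. So $J(U_n)\sim q^n/\epsilon$.
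Writing $J_n(\epsilon)$ for this $J(U_n)$, Equation (\ref{eq:debruijn}) gives
$D(U_n)=\frac12\int_\epsilon^1J_n(s)(1-s)^{-1}ds\sim\frac12q^n\log(1/\epsilon)$.
Comparison with $n=1$ gives the limits.

(ii) Let $Y=\beta E$, where $E$ is standard exponential and $\beta$ is an
independent Bernoulli$(\eta)$ variable, with $\eta=4/(2R-1)\le4/R$. If $h(0)=0$
then $\ep h(E)^2=2\ep h(E)h'(E)$, so $\ep h(E)^2\le4\ep h'(E)^2$. As in (i),
this gives $R_Y\le4$. The central moments of $Y$ satisfy
$\eta\le m_2\le2\eta$, $m_3\ge2\eta$ and $m_4\le25\eta$. Hence
$X=((Y-\eta)/\sqrt{m_2}+Z)/\sqrt2$ has $R_X\le R$, $J(X)\le1$,
$(\ep X^3)^2\ge1/(16\eta)$ and $\ep X^4\le9/\eta$. Following Johnson and
Barron, we pair the score of $U_n$ with $U_n^2$ and use Cauchy--Schwarz:
\[
J(U_n)\ge\frac{(\ep U_n^3)^2}{\ep U_n^4}\ge\frac{(\ep X^3)^2}{\ep X^4+3n}
\ge\frac1{16(9+3n\eta)}\ge\frac{R}{192(R+n)}.\qedhere
\]
\end{proof}

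Let $A$ be the least constant for which $J(U_n)\le AJ(X)/(A+n-1)$ holds for all
$n$ and all isotropic $X$ with $R_X\le R$. Part (i) with $n=2$ gives $A\ge R-1$.
So $A$ lies in $[R-1,R]$ for symmetric laws, in $[R-1,R+100]$ on the line, and
in $[R-1,2R]$ in general. The same is true for $D$. Even on the line, Theorem
\ref{thm:main} thus improves Johnson and Barron's constant $2R$ by a factor
tending to $2$ as $R\to\infty$, and no larger factor is possible.

The closest earlier result in $\re^d$ is due to Deng, Wang and Xu (2026), who
extended the projection method and obtained the factor $2dR/(2dR+n-1)$. Theorem
\ref{thm:main} removes the $d$. Courtade, Fathi and Pananjady (2019) proved that
\begin{equation}\label{eq:cfp}
D(U_n)\le\frac{(R-1)d}{2n}\log\Big(1+\frac{nJ(X)}{(R-1)d}\Big).
\end{equation}
In fixed dimension, Bobkov, Chistyakov and G\"otze (2013, 2014) obtained
asymptotic $O(1/n)$ rates under the weaker assumption of a fourth moment. On
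the line, Johnson (2020) replaced the Poincar\'e constant by a quantity related
to maximal correlation.

For log-concave vectors, Ball and Nguyen (2012) and Bizeul (2023) proved
dimension-free bounds for two summands, extending Ball, Barthe and Naor (2003).
For $n$ summands Maitre (2026), improving on Eldan, Mikulincer and Zhai (2020),
proved $D(U_n)\le(C/n)\min\{1+\log^2(ed)D(X),\,d\}$, and proposed the stronger
estimate $D(U_n)\le CD(X)/n$. Recent preprints prove the
Kannan--Lov\'asz--Simonovits conjecture, that $R_X$ is bounded by an absolute
constant for isotropic log-concave $X$; see Balasubramanian and Kasiviswanathan
(2026), and the work of Bizeul, Klartag and Lehec cited by Maitre. Combined
with that bound, Theorem \ref{thm:main} gives Maitre's proposed estimate. None
of our other statements depends on it.

When $J(X)$ is much larger than $d$, no bound proportional to $J(X)/n$ is of the
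right size. Our second theorem deals with this range, and needs only a Stein
kernel. Any kernel satisfies its hypothesis with $R=1+\tr K$, unless $K=0$, in
which case any $R>1$ will do. If $R_X\le R$, Lemma \ref{lem:kernel} provides a
kernel which satisfies the hypothesis with that same $R$, and so has
$\tr K\le(R-1)d$.

\begin{theorem}\label{thm:exp}
Let $X$ be isotropic in $\re^d$, with a Stein kernel for which
$K\preceq(R-1)\Id$, where $R>1$. Put
\[
\gamma_n=\Big(1+\frac{n-1}{R}\Big)\Big(1-\frac1R\Big)^{n-1}.
\]
Then for all $n\ge2$,
\[
J(U_n)\le\gamma_nJ(X)+\frac{8\tr K}{n-1},\qquad
D(U_n)\le\gamma_nD(X)+\frac{2\tr K}{n-1}.
\]
If $X$ is symmetric, $\gamma_n$ may be replaced by $(1-1/R)^{n-1}$.
\end{theorem}

\begin{proof}
The bound on $J$ is proved in Section \ref{sec:exp}. Applying the Stein
identities of $X$ and $Z$ in turn shows that $X^{(t)}$ has the Stein kernel
$\Id+e^{-2t}\ep[w(X)\mid X^{(t)}]$. By Jensen's inequality its matrix $K_t$
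satisfies $K_t\preceq e^{-4t}K$. Apply the bound on $J$ to $X^{(t)}$, with the
same $R$, and integrate using (\ref{eq:debruijn}).
\end{proof}

This removes the factor $\log n$ from (\ref{eq:cfp}), and requires only $D(X)$
to be finite. By Lemma \ref{lem:lower}(i), the coefficient for symmetric laws
is exactly optimal for every $n$, $d$ and $R$, and the exponential rate $1-1/R$
is optimal in general. By Lemma \ref{lem:lower}(ii), the second term in the
bound on $J$ has the right order. The two facts combine as follows.

\begin{corollary}\label{cor:sample}
Let $R\ge5/2$, $L\ge1$ and $0<\delta\le1/384$. Let $N$ be the least $n$ such
that $J(U_n)\le\delta d$ for every isotropic $X$ in $\re^d$ with $R_X\le R$ and
$J(X)\le Ld$. There is an absolute constant $C$ such that, for every $d$,
\[
C^{-1}R\,(\log L+1/\delta)\le N\le CR\,(\log L+1/\delta).
\]
\end{corollary}

\begin{proof}
With $t=(n-1)/R$ we have $\gamma_n\le(1+t)e^{-t}\le2e^{-t/2}$, so
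$J(U_n)/d\le2Le^{-t/2}+8/t$. This is at most $\delta$ once
$t\ge2\log L+16/\delta$. In the other direction, Lemma \ref{lem:lower}(ii)
gives $N\ge R/(384\delta)$. If $L>4\pi$, part (i) with $\epsilon=1/L$ gives
$q^{2N}L\le4\pi$, and so $N\ge\frac12(R-1)\log(L/4\pi)$.
\end{proof}

{\bf Note:} two gaps remain, both for laws which are not symmetric. We do not
know whether $2R$ in Theorem \ref{thm:main} can be reduced to $R+O(1)$ when
$d\ge2$, or whether the factor $1+(n-1)/R$ in $\gamma_n$ is needed.

\section{Projection onto gradient fields}\label{sec:proj}

Write $\op f(s)=s\cdot\nabla f(s)-\Delta f(s)$. The following bound requires a
vector $V$ to reproduce the relative score only when tested against gradients.
It plays the part which the variational formula of Ball, Barthe and Naor (2003)
plays on the line.

\begin{proposition}\label{prop:dual}
Let $S$ be isotropic, and let $V$ be a square-integrable random vector on the
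same probability space such that
\[
\ep\,\op f(S)=\ep[V\cdot\nabla f(S)]\quad\mbox{for all }f\in\cl2.
\]
Then $J(S)\le\ep|V|^2$.
\end{proposition}

\begin{proof}
Put $I_0=d+\ep|V|^2$. Given $h\in\cl2$, take $f=h+|s|^2/2$. Expanding and using
the hypothesis,
\begin{equation}\label{eq:var}
-2\ep\Delta h(S)-\ep|\nabla h(S)|^2=d+2\ep\,\op f(S)-\ep|\nabla f(S)|^2\le I_0.
\end{equation}
Let $S_t=S+\sqrt tZ$, with $Z$ independent of $S$. Its density $p_t$ is
positive, smooth and bounded, with bounded derivatives, and it has a score
$\rho_t$. Averaging (\ref{eq:var}) over translates of $h$ shows that the left
side remains at most $I_0$ when $S$ is replaced by $S_t$. Take
$h=\log(p_t+\epsilon)$, so that $\nabla h=\theta\rho_t$ with
$\theta=p_t/(p_t+\epsilon)$. We obtain
$\ep[(2\theta-\theta^2)|\rho_t|^2]\le I_0$, and letting $\epsilon\to0$ gives
$I(S_t)\le I_0$.

Hence $(\ep\,\mathrm{div}\,v(S_t))^2\le I_0\,\ep|v(S_t)|^2$ for every vector
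field $v$ with components in $\cl1$. Letting $t\to0$ gives the same inequality
for $S$. By the Riesz representation theorem, $S$ has a score and
$I(S)\le I_0$.
\end{proof}

Next we construct Stein kernels. The construction, and part (i) below, are due
to Courtade, Fathi and Pananjady (2019). Part (ii) is a matrix form of the
cancellation in Johnson and Barron's proof.

\begin{lemma}\label{lem:kernel}
Let $X$ be isotropic.

(i) If $R_X\le R$, there is a Stein kernel with $K\preceq(R-1)\Id$.

(ii) If $R_X^*\le R^*$ and $J(X)<\infty$, there is a Stein kernel with
$K\preceq R^*(\Id-\FI^{-1})$, where $\FI=\FI(X)$.

If $X$ is symmetric, any kernel may be replaced by its even part, and this does
not increase $K$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the closure in $L^2$ of $\{\nabla g(X):g\in\cl1\}$.

(i) For $u\in\re^d$ we have
$|\ep(u\cdot X)g(X)|^2\le R|u|^2\,\ep|\nabla g(X)|^2$. So this functional is
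represented by a unique element of $\mathcal G$. That element is linear in $u$,
and we write it as $\tau(X)^Tu$. Then $\tau=\Id+w$ is a Stein kernel and
$\Id+K=\ep\tau\tau^T\preceq R\,\Id$.

(ii) The functional $\ell_u(g)=\ep[(u\cdot X)g(X)-u\cdot\nabla g(X)]$ vanishes
on affine functions. Put $g^*(x)=g(x)-\ep g(X)-x\cdot\ep\nabla g(X)$. Then
$\ep\nabla g^*(X)=0$, and therefore $\ep[\rho(X)g^*(X)]=0$. Hence
\[
\ell_u(g)=\ell_u(g^*)=\ep\big[u\cdot(X+\FI^{-1}\rho(X))\,g^*(X)\big].
\]
By (\ref{eq:moments}), $\FI\succeq\Id$ and $X+\FI^{-1}\rho(X)$ has covariance
$\Id-\FI^{-1}$. So
\[
\ell_u(g)^2\le u^T(\Id-\FI^{-1})u\;\ep g^*(X)^2
\le R^*\,u^T(\Id-\FI^{-1})u\;\ep|\nabla g(X)|^2.
\]
Represent $\ell_u$ by $w(X)^Tu\in\mathcal G$. This gives the required kernel.

Finally, if $X$ is symmetric, testing with $g(-x)$ shows that $\Id+w(-x)$ is
also a kernel. The even and odd parts of $w$ are uncorrelated, so discarding
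the odd part does not increase $K$.
\end{proof}

Now let $X_1,\ldots,X_n$ be independent and isotropic, with scores and Stein
kernels. We write $\rho_j$, $\xi_j$, $w_j$ for the corresponding functions of
$X_j$. Let $S=\sum_ja_jX_j$, where $\sum_ja_j^2=1$. Fix $f\in\cl2$, and for a
random matrix $M$ put
\[
F=\nabla f(S),\qquad
\Lambda(M)=\ep\sum_{k,l}M_{kl}\,\partial_k\partial_lf(S).
\]

\begin{lemma}\label{lem:parts}
If $M$ is a square-integrable function of $(X_i)_{i\ne j}$, then
\begin{align}
\ep[F\cdot M^T\rho_j]&=-a_j\Lambda(M),\label{eq:ibp1}\\
\ep[F\cdot MX_j]&=a_j\Lambda(M)+a_j\Lambda(Mw_j).\label{eq:ibp2}
\end{align}
Moreover,
\begin{equation}\label{eq:ibp3}
\ep[F\cdot\xi_j]=a_j\Lambda(w_j),\qquad
\ep\,\op f(S)=\sum_ja_j^2\Lambda(w_j).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $(X_i)_{i\ne j}$. Each $\partial_kf(S)$ is then a $\cl1$ function
of $X_j$, to which we apply the two identities of Definition \ref{def:score}.
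Multiplying by the entries of $M$ and summing gives (\ref{eq:ibp2}), and also
$\ep[F\cdot M^T\rho_j]=-a_j\Lambda(M^T)$. All terms are integrable, because $F$
is square-integrable, the Hessian of $f$ is bounded, and $M$ is independent of
$X_j$. Since the Hessian is symmetric, $\Lambda(M^T)=\Lambda(M)$, which gives
(\ref{eq:ibp1}). Taking $M=\Id$ in both identities gives (\ref{eq:ibp3}).
\end{proof}

{\bf Note:} the product of a Stein kernel and the score of an independent
\emph{normal} summand was used to represent a score by Nourdin, Peccati and
Swan (2014) and by Ledoux, Nourdin and Peccati (2015). Here the score comes
from another of the $X_j$, so no normal summand is needed.

\section{Rate of convergence}\label{sec:rate}

Call a square-integrable function of $(X_i)_{i\in\mathcal S}$ \emph{degenerate
on $\mathcal S$} if it has mean zero in each of these variables when the others
are fixed. Functions which are degenerate on different sets are orthogonal.
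This is the basis of the decomposition of Hoeffding (1948), which was applied
to Fisher information by Madiman and Barron (2007) and Johnson (2020).

\begin{proposition}\label{prop:weights}
Let $X_1,\ldots,X_n$ be independent and isotropic in $\re^d$, with
$R^*_{X_i}\le R^*$. Let the $a_i$ be non-zero, with $\sum_i a_i^2=1$, and put
$c=(1-\min_ia_i^2+2R^*\max_ia_i^2)^{-1}$. Then
\[
J\Big(\sum_ia_iX_i\Big)\le\sum_ia_i^2\big(1-c(1-a_i^2)\big)J(X_i).
\]
If $R_{X_i}\le R$ for all $i$, the same holds for $D$, with $R$ in place of
$R^*$.
\end{proposition}

\begin{proof}
The coefficients on the right are positive, so we may assume that each
$J_i=J(X_i)$ is finite. Write $\FI_i=\FI(X_i)$ and $x_i=1-a_i^2$, and take the
kernels of Lemma \ref{lem:kernel}(ii). Define
\[
V=\sum_ia_i(1-cx_i)\,\xi_i-c\sum_{i\ne j}a_i^2a_j\,w_i^T\rho_j .
\]
By (\ref{eq:ibp1}) and (\ref{eq:ibp3}),
\[
\ep[F\cdot V]=\sum_ia_i^2(1-cx_i)\Lambda(w_i)
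+c\sum_{i\ne j}a_i^2a_j^2\Lambda(w_i)=\sum_ia_i^2\Lambda(w_i)=\ep\,\op f(S).
\]
So Proposition \ref{prop:dual} applies, for any value of $c$. Since $\xi_i$ is
degenerate on $\{i\}$ and $w_i^T\rho_j$ is degenerate on $\{i,j\}$,
\begin{equation}\label{eq:norm}
J(S)\le\sum_ia_i^2(1-cx_i)^2J_i
+c^2\sum_{i<j}a_i^2a_j^2\,\ep\big|a_iw_i^T\rho_j+a_jw_j^T\rho_i\big|^2 .
\end{equation}
By independence and Lemma \ref{lem:kernel}(ii),
\begin{equation}\label{eq:cancel}
\ep|w_i^T\rho_j|^2=\tr(K_i\FI_j)\le R^*\tr(\FI_j-\FI_i^{-1}\FI_j).
\end{equation}
The eigenvalues of $\FI_i^{-1}\FI_j$ are positive, so
$\tr(\FI_i^{-1}\FI_j+\FI_j^{-1}\FI_i)\ge2d$. Hence
$\ep|w_i^T\rho_j|^2+\ep|w_j^T\rho_i|^2\le R^*(J_i+J_j)$. With $a=\max_ia_i^2$,
the last expectation in (\ref{eq:norm}) is therefore at most $2R^*a(J_i+J_j)$,
and
\[
J(S)\le\sum_ia_i^2J_i\,\big(1-2cx_i+c^2x_i(x_i+2R^*a)\big).
\]
Our choice of $c$ gives $c(x_i+2R^*a)\le1$, and the bound on $J$ follows. The
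bound on $D$ follows from (\ref{eq:debruijn}) as in Theorem \ref{thm:main}.
\end{proof}

{\bf Note:} for $n=2$ this is a stability result for the Shannon--Stam
inequality. If $X_1$ and $X_2$ are independent and isotropic, with finite
entropy and Poincar\'e constants at most $R$, then for $0<\lambda\le1/2$,
\[
\lambda D(X_1)+(1-\lambda)D(X_2)-D\big(\sqrt\lambda X_1+\sqrt{1-\lambda}X_2\big)
\ge\frac{\lambda}{2R+1}\big(D(X_1)+D(X_2)\big).
\]
Thus log-concavity is not needed in the entropy jump inequalities of Ball and
Nguyen (2012) and Bizeul (2023).

The factor $2$ comes from allowing $w_i^T\rho_j$ and $w_j^T\rho_i$ to be
perfectly correlated. On the line their covariance is the square of
$\ep[w(X)\rho(X)]$, which can be bounded without reference to the Poincar\'e
constant.

\begin{lemma}\label{lem:cross}
Let $X$ be real and isotropic, with $J=J(X)$ finite and with Stein kernel
$1+w$. Then $b=\ep[w(X)\rho(X)]$ satisfies $b^2\le100J$.
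\end{lemma}

\begin{proof}
Put $u=\sqrt p$. By Cauchy--Schwarz and the bound on $\sup p$,
\begin{equation}\label{eq:u}
\int u\le\Big(\int(1+x^2)p\int\frac{dx}{1+x^2}\Big)^{1/2}=\sqrt{2\pi},\qquad
\int u^3\le(1+J)^{1/4}.
\end{equation}
Let $\Phi(s)=s^2(\log s^2-1)$. Since
$|\log s|\le(2/e)\max(s^{1/2},s^{-1/2})$, we have
$\Phi'(s)^2=16s^2\log^2s\le9(s+s^3)$. In particular $\int p\log^2p$ is finite.

The Stein identity says that the integrable function $\Psi=(1+w)p$ has weak
derivative $-xp$. So $\Psi$ has an absolutely continuous version, which vanishes
at $\pm\infty$. By dominated convergence, integration by parts and $\ep X=0$,
\[
b=\lim_{\epsilon\to0}\int\frac{\Psi p'}{p+\epsilon}
=\lim_{\epsilon\to0}\int xp\log(p+\epsilon)=\int xp\log p=\int x\,\Phi(u).
\]
Put $\tilde u(x)=u(-x)$, and let $v=(u-\tilde u)/2$ be the odd part of $u$. Then
$b=\frac12\int x(\Phi(u)-\Phi(\tilde u))$. The mean value theorem gives
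$|b|\le3\int|xv|(u+u^3+\tilde u+\tilde u^3)^{1/2}$, so
\begin{equation}\label{eq:b}
b^2\le18\int x^2v^2\int(u+u^3).
\end{equation}
The form $\mathcal E(h)=\int(4h'^2+x^2h^2)$ is that of a harmonic oscillator with
eigenvalues $2,6,10,\ldots$. Thus $\mathcal E(h)\ge2\int h^2$ for all $h$, and
$\mathcal E(h)\ge6\int h^2$ for odd $h$. Splitting $u$ into its even and odd
parts,
\[
J=\mathcal E(u)-2\int u^2\ge\mathcal E(v)-2\int v^2\ge\frac23\mathcal E(v)
\ge\frac23\int x^2v^2.
\]
Also $\int x^2v^2\le\int x^2u^2=1$. So (\ref{eq:u}) and (\ref{eq:b}) give
\[
b^2\le18\min(1,3J/2)\big(\sqrt{2\pi}+(1+J)^{1/4}\big).
\]
The ratio of the right side to $J$ is greatest at $J=2/3$, where it is less
than $100$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $J=J(X)$ is finite. Suppose that
$\ep|w_1^T\rho_2+w_2^T\rho_1|^2\le2AJ$. Taking $a_i=1/\sqrt n$ and
$c=n/(A+n-1)$ in (\ref{eq:norm}) gives
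\[
J(U_n)\le\frac{A^2+(n-1)A}{(A+n-1)^2}\,J=\frac{A}{A+n-1}\,J.
\]
By (\ref{eq:cancel}), $\ep|w_1^T\rho_2|^2\le R^*J$, so we may always take
$A=2R^*$. If $X$ is symmetric, then $\rho$ is odd and $w$ may be taken to be
even. The vectors $w_1^T\rho_2$ and $w_2^T\rho_1$ are then orthogonal, and we
may take $A=R^*$. If $d=1$, their covariance is $b^2$, and by Lemma
\ref{lem:cross} we may take $A=R^*+100$.
\end{proof}

\section{Decay of the initial Fisher information}\label{sec:exp}

In Section \ref{sec:rate} each score was multiplied by at most one kernel.
Equation (\ref{eq:ibp2}) allows further kernels to be inserted, at the price of
terms which contain no score. Each extra kernel multiplies the variance by at
most $R-1$, but also gives more orthogonal terms to average over. The balance
is reached with about $n/R$ kernels, and we use a binomial number of them.

Put $m=n-1\ge1$, $\kappa=R-1$ and $q=1-1/R$. For $B$ with the Binomial$(m,1/R)$
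distribution, write
\[
\pi_r=\pr(B=r)=\binom mr\kappa^{-r}q^m,\qquad P_r=\pr(B\ge r).
\]

\begin{lemma}\label{lem:binom}
With this notation,
\[
\sum_{r=1}^m(r+1)\binom mr^{-1}P_r^2\,\kappa^{r-1}\le\frac8m .
\]
\end{lemma}

\begin{proof}
The term $r=1$ is at most $2/m$. For $r\ge2$, substitute $s=y/(1+y)$ in the
incomplete beta formula for $P_r$ to obtain
\[
P_r=r\binom mr\int_0^{1/R}s^{r-1}(1-s)^{m-r}ds
=r\binom mr\int_0^{1/\kappa}\frac{y^{r-1}\,dy}{(1+y)^{m+1}}.
\]
By Cauchy--Schwarz, the square of the last integral is at most
\[
\int_0^{1/\kappa}y^{r-2}dy\int_0^\infty\frac{y^r\,dy}{(1+y)^{2m+2}}
=\frac{\kappa^{1-r}}{(r-1)(2m+1)}\binom{2m}r^{-1}.
\]
Since $\binom mr\le2^{-r}\binom{2m}r$, the terms with $r\ge2$ contribute at most
\[
\frac1{2m+1}\sum_{r\ge2}\frac{r^2(r+1)}{(r-1)2^r}
=\frac{19/2+\log2}{2m+1}\le\frac6m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
We may assume that $J=J(X)$ is finite. We use Lemma \ref{lem:parts} with
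$a_j=1/\sqrt n$, so that $S=U_n$. For $1\le r\le n$ put $M_r=w_1w_2\cdots w_r$
and $\lambda_r=\Lambda(M_r)$. By (\ref{eq:ibp3}) and exchangeability,
$\ep\,\op f(U_n)=\lambda_1$. Define $Y_0=\pi_0\xi_1$, and for $1\le r\le m$,
\[
Y_r=(-1)^{r-1}\big(P_{r+1}M_rX_{r+1}-\pi_rM_r^T\rho_{r+1}\big).
\]
Lemma \ref{lem:parts} and the relation $P_r=P_{r+1}+\pi_r$ give
\[
\sqrt n\,\ep[F\cdot Y_0]=\pi_0\lambda_1,\qquad
\sqrt n\,\ep[F\cdot Y_r]=(-1)^{r-1}(P_r\lambda_r+P_{r+1}\lambda_{r+1}).
\]
As $P_{m+1}=0$, the sum of these over $0\le r\le m$ telescopes to
$(\pi_0+P_1)\lambda_1=\lambda_1$.

Let $\overline Y_r$ be the average of $Y_r$ over all permutations of
$X_1,\ldots,X_n$. Since $F$ is unchanged by these permutations,
$V=\sqrt n\sum_{r=0}^m\overline Y_r$ satisfies the hypothesis of Proposition
\ref{prop:dual}. Now $Y_r$ is degenerate on $\{1,\ldots,r+1\}$, so the
$\overline Y_r$ are mutually orthogonal. Further, $\overline Y_r$ is the average
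of $\binom n{r+1}$ orthogonal terms, one for each set of $r+1$ indices. Each of
these terms is an average of copies of $Y_r$, and so has mean square at most
$\ep|Y_r|^2$. Therefore
\begin{equation}\label{eq:sum}
J(U_n)\le n\sum_{r=0}^m\binom n{r+1}^{-1}\ep|Y_r|^2
=\sum_{r=0}^m(r+1)\binom mr^{-1}\ep|Y_r|^2 .
\end{equation}

It remains to bound $\ep|Y_r|^2$. Clearly $\ep|Y_0|^2=\pi_0^2J$. For $r\ge1$,
integrating out $w_r,w_{r-1},\ldots,w_1$ in that order gives
$\ep M_rM_r^T\preceq\kappa^{r-1}K\preceq\kappa^r\Id$. Substituting
$\rho_{r+1}=\xi_{r+1}-X_{r+1}$,
\[
(-1)^{r-1}Y_r=(P_{r+1}M_r+\pi_rM_r^T)X_{r+1}-\pi_rM_r^T\xi_{r+1}.
\]
The two terms on the right are orthogonal, by (\ref{eq:moments}) and
independence. The Hilbert--Schmidt norm of $P_{r+1}M_r+\pi_rM_r^T$ is at most
$P_r$ times that of $M_r$. Hence
\[
\ep|Y_r|^2\le P_r^2\kappa^{r-1}\tr K+\pi_r^2\kappa^rJ.
\]
Insert this in (\ref{eq:sum}). By Lemma \ref{lem:binom} the coefficient of
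$\tr K$ is at most $8/m$. Since $\binom mr^{-1}\pi_r\kappa^r=q^m$, the
coefficient of $J$ is
\[
q^m\sum_{r=0}^m(r+1)\pi_r=q^m\Big(1+\frac mR\Big)=\gamma_n.
\]

Finally, suppose that $X$ is symmetric, and take $w$ to be even. Then $Y_r$ is
odd in $X_{r+1}$ and even in each of $X_1,\ldots,X_r$. Two permuted copies of
$Y_r$ are now orthogonal unless they have both the same index set and the same
odd variable. So $\overline Y_r$ is an average of $(r+1)\binom n{r+1}$
orthogonal terms, and the factor $r+1$ disappears from the right side of
(\ref{eq:sum}). The coefficient of $J$ becomes $q^m\sum_r\pi_r=q^m$.
\end{proof}

\end{document}
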